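\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\def\C{\mathbb C}\def\R{\mathbb R}\def\PP{\mathbb P}\def\DD{\mathbb D}
\def\F{\mathcal F}\def\G{\mathcal G}\def\K{\mathcal K}\def\OO{\mathcal O}\def\LL{\mathcal L}
\def\e{\varepsilon}\def\f{\varphi}\def\smi{\smallsetminus}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\depth}{depth}\DeclareMathOperator{\Supp}{Supp}

\begin{document}
\title{Sharp extension theorems and filling for semi $q$-coronae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find optimal conditions under which sections and cohomology classes of a coherent sheaf extend from a semi $q$-corona of an arbitrary complex space. We also extend coherent sheaves, analytic sets and divisors given only on the semi $q$-corona, allowing the ambient space to be a genuine $q$-corona. Finally, we show that a normal three-dimensional semi $1$-corona cut out by the real part of a holomorphic function can be filled even when no ambient space is given.
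\end{abstract}
\maketitle

\section{Introduction.}
Let $X$ be a complex space of finite dimension with countable topology, possibly singular and non-reduced. A smooth function on $X$ is \emph{strongly $q$-plurisubharmonic} if, in a local embedding into $\C^N$, it has an extension whose Levi form $\LL$ has at least $N-q+1$ positive eigenvalues. Plurisubharmonicity of smooth functions is likewise understood through local extensions. Given smooth functions $\f:X\to(0,\infty)$ and $h:X\to\R$, and numbers $0<\e<c$, put
$$B_+=\{\f<c,\ h>0\},\qquad C_+=B_+\cap\{\f>\e\},\qquad Z=B_+\smi C_+,$$
and $P=\{\f\le\e,\ h\ge0\}$. We call $C_+$ a \emph{semi $q$-corona} if
\begin{itemize}
\item[a)] $\f$ is strongly $q$-plurisubharmonic at the points of $P$, and $P\cap\{\f\ge\delta\}$ is compact for every $\delta>0$;
\item[b)] either $h$ is plurisubharmonic, or near each of its zeros $h$ is the restriction of a defining function of a smooth Levi flat hypersurface in an open subset of some $\C^N$.
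\end{itemize}
It is of the \emph{first kind} if $P$ is compact and $h$ is plurisubharmonic, and of the \emph{second kind} otherwise. Its \emph{index} is $k=q$ for the first kind and $k=q+1$ for the second. Thus a pluriharmonic function on a strongly $q$-pseudoconvex space gives the first kind. General Levi flat walls and genuine $q$-coronae, where $P$ is not compact, give the second.

These domains were introduced by Saracco and Tomassini \cite{ST1}. For a coherent sheaf of depth $p$, they proved that sections extend from $C_+$ to $B_+$ if $q=1$ and $p\ge3$. They obtained finiteness and isomorphism theorems in degrees $q\le r\le p-q-2$, assuming smoothness for open semi $q$-coronae with $q>1$. They also extended divisors in dimension at least $4$, under a condition on $H^2(C_+,\mathbb Z)$. They left open the extension of objects given only on $C_+$, and the case of genuine $q$-coronae. The sequels \cite{ST2,ST3} keep the same ranges, and for $q=1$ they extend sheaves and analytic sets of depth at least $3$ inside $\C^n$ or a Stein space; see also \cite{DS}. For functions on $\C^n$, dimension $2$ suffices by \cite{LT}. For compact holes, functions extend on normal $(n-1)$-complete spaces \cite{MP,CR}, and the extension of bundles on manifolds is studied in \cite{FSW,ASW}.

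We prove that for every coherent sheaf $\F$ on $B_+$ of depth at least $p$ along $Z$, the restriction
$$H^r(B_+,\F)\longrightarrow H^r(C_+,\F)$$
is \emph{bijective for $r\le p-k-1$ and injective for $r=p-k$} (Corollary~\ref{depth}). For the first kind this gains one degree over \cite{ST1}, with no smoothness assumption. In particular, depth $2$ suffices for sections when $q=1$. The range is sharp for both kinds. The depth hypothesis can be weakened to bounds on the dimensions of the sets where the depth drops (Theorem~\ref{main}), and for the first kind these bounds are necessary, sheaf by sheaf (Theorem~\ref{nec}).

We then treat the problems left open in \cite{ST1}. Analytic subsets of $C_+$ of dimension at least $k+1$ extend to $B_+$, whatever their depth and codimension. So do coherent sheaves satisfying the gap sheaf condition $\F^{[k]}=\F$ (Theorem~\ref{objects}). Divisors extend in dimension at least $k+2$, with no topological hypothesis (Corollary~\ref{div}). These bounds are sharp too.

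In the last section the space $B_+$ itself is not given. Rossi \cite{R} and Andreotti--Siu \cite{AS} filled normal $1$-coronae of dimension at least $3$, and Ling \cite{L} studied families with fibres of dimension at least $3$. Two-dimensional $1$-coronae cannot always be filled. We show that a holomorphic family of them can be filled as soon as uncountably many fibres can (Theorem~\ref{fill}). It follows that every normal three-dimensional semi $1$-corona with $h=\re f$, $f$ holomorphic, can be filled (Corollary~\ref{semifill}). The proof uses the fibres of $f$, and we do not know whether this last result holds for a pluriharmonic $h$ without a global conjugate.

\section{Cohomology and extension of sections.}
\subsection{Holes}
A closed subset $Z$ of a complex space $\Omega$ is a \emph{$k$-hole} if there are smooth functions $\psi_s$ on $\Omega$, $0\le s<\sigma\le\infty$, jointly continuous and nondecreasing in $s$, with the following properties. Here $U_s=\{\psi_s>0\}$ and $K_s=\overline{U_s\smi U_0}$.
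\begin{itemize}
\item[i)] $U_0=\Omega\smi Z$ and $\bigcup_sU_s=\Omega$;
\item[ii)] $K_s$ is compact, and $K_s\subset U_{s'}$ for $s<s'$;
\item[iii)] each $\psi_s$ is strongly $k$-plurisubharmonic at the points of $Z$.
\end{itemize}
For $\tau>0$ we have $U_\tau=\bigcup_{s<\tau}U_s$, and $Z\cap U_\tau$ is a $k$-hole of $U_\tau$. Put $T_\tau=\{\psi_\tau\ge0\}$. Then
\begin{equation}\label{nbd}
\text{every open $W\supset T_\tau$ contains $U_s$ for some $s>\tau$,}
\end{equation}
because the compact sets $K_s\smi W$ decrease to the empty set as $s\downarrow\tau$.

Fix a smooth convex function $\chi$ which vanishes on $(-\infty,1]$ and is strictly increasing on $[1,\infty)$.

\begin{lemma}\label{crit}
Let $\f$ and $\rho>0$ be smooth on $\Omega$, and let $Z=\{\f\le\e\}$. Suppose that $Z\cap\{\rho\ge\delta\}$ is compact for every $\delta>0$. Suppose also that at each point of $Z$, in some local embedding, there is a subspace of codimension at most $k-1$ on which $\LL\f>0$ and $\LL\rho\ge0$. Then $Z$ is a $k$-hole.
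\end{lemma}
\begin{proof}
Take $\psi_s=\f-\e+\chi(s\rho)$ for $0\le s<\infty$. Conditions i) and iii) are clear. For ii), note that $U_s\smi U_0$ lies in the compact set $Z\cap\{s\rho\ge1,\ \psi_s\ge0\}$, on which $\psi_{s'}>\psi_s$ for $s'>s$.
\end{proof}

\begin{proposition}\label{hole}
If $C_+$ is a semi $q$-corona of index $k$, then $Z$ is a $k$-hole of $B_+$.
\end{proposition}
\begin{proof}
We may use one local embedding for $\f$ and $h$, by pulling back the extension of $h$ under a holomorphic map. For the first kind, apply Lemma~\ref{crit} with $\rho=h$.

In general, near each point of $P$ there is a constant $C$ such that
$$\LL(h^2)(v)=2h\,\LL h(v)+2|\partial h(v)|^2\ge-Ch^2|v|^2\qquad\text{where }h\ge0.$$
This is clear if $h$ is plurisubharmonic or positive. Near a Levi flat wall it follows from $|\LL h(v)|\le C'(|h||v|^2+|\partial h(v)||v|)$, and it is preserved by holomorphic pull-back.

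Let $\rho=h^2e^{\theta(\f)}$, with $\theta$ smooth on $(0,\infty)$. On $\ker\partial\f$ we have
$$\LL\rho=e^{\theta(\f)}\bigl(\LL(h^2)+h^2\theta'(\f)\LL\f\bigr).$$
The space $\ker\partial\f$ contains a subspace of total codimension at most $q$ on which $\LL\f>0$. The sets $P\cap\{\f\ge\delta\}$ are compact. Hence we can take $\theta'$ so large that $\LL\rho\ge0$ on such a subspace at every point of $Z$, and that $\rho\to0$ on $P$ as $\f\to0$. Lemma~\ref{crit} now applies with $k=q+1$.
\end{proof}

\begin{lemma}\label{max}
A $k$-hole of $\Omega$ contains no nonempty closed analytic subset of $\Omega$ of pure dimension at least $k$.
\end{lemma}
\begin{proof}
Let $A$ be such a set, and let $\tau$ be the largest $s$ with $A\cap U_s=\varnothing$. By \eqref{nbd}, $A$ meets $T_\tau$, so $\psi_\tau|_A$ attains its maximum. Cutting $A$ at a maximum point by $k-1$ linear equations gives a germ of positive dimension on which $\psi_\tau$ is strongly plurisubharmonic. This contradicts the maximum principle.
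\end{proof}

The next lemma is a truncated form of the deformation lemma of Kashiwara and Schapira \cite[Proposition 2.7.2]{KS}.

\begin{lemma}\label{sweep}
Let $Z$ be a $k$-hole of $\Omega$ and $\mathcal M$ a complex of sheaves, bounded below. Suppose that $\mathcal H^r_{\{\psi_s\le0\}}(\mathcal M)_x=0$ whenever $r\le m$ and $\psi_s(x)=0$. Then $H^r_Z(\Omega,\mathcal M)=0$ for $r\le m$.
\end{lemma}
\begin{proof}
We use induction on $r$, for all holes at once; the assertion is trivial for very negative $r$. Put $U_\sigma=\Omega$ and $H^r(s)=H^r_{Z\cap U_s}(U_s,\mathcal M)$. Given $\xi\in H^r(\sigma)$, let $\tau$ be the supremum of the $s$ for which $\xi$ vanishes in $H^r(s)$. By induction $H^{r-1}(s)=0$ for all $s$, so there is no $\varprojlim^1$ term, and $\xi$ vanishes in $H^r(\tau)$.

Suppose $\tau<\sigma$. Then $\xi$ comes from a class $\eta\in H^r(\Omega,\mathcal N)$, where $\mathcal N=R\underline\Gamma_{\{\psi_\tau\le0\}}\mathcal M$. The cohomology sheaves of $\mathcal N$ of degree at most $m$ vanish along $T_\tau$. So $\eta$ vanishes on the closed set $T_\tau$, and hence on a neighbourhood of it. By \eqref{nbd}, $\xi$ vanishes in $H^r(s)$ for some $s>\tau$, a contradiction.
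\end{proof}

\subsection{The extension theorem}
For a coherent sheaf $\F$, put $S_j(\F)=\{x:\depth\F_x\le j\}$. The zero module has infinite depth, and a negative bound on the dimension of a set means that the set is empty.

Let $\DD$ be the duality functor given by the dualizing complex of Ramis and Ruget \cite{RR}. In a local embedding into $\C^N$ it is $R\mathcal Hom(\,\cdot\,,\OO_{\C^N})[N]$, and $\DD\DD\F\simeq\F$. Put $\K^j(\F)=\mathcal H^{-j}(\DD\F)$. We use two standard facts (see \cite{BS,SiT}). First, $S_j(\F)=\bigcup_{l\le j}\Supp\K^l(\F)$. Second, if $\dim\Supp\G\le i$, then $\K^l(\G)=0$ for $l>i$, and the support of a nonzero section of $\K^i(\G)$ has pure dimension $i$.

\begin{theorem}\label{main}
Let $Z$ be a $k$-hole of $\Omega$, let $\F$ be coherent on $\Omega$, and let $m\ge0$. Assume that, for every $j<m+k$, no irreducible component of $S_j(\F)$ of dimension greater than $j-m$ meets $Z$, and none of dimension $j-m$ is contained in $Z$. Then $H^r_Z(\Omega,\F)=0$ for $r\le m$. Equivalently,
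$$H^r(\Omega,\F)\longrightarrow H^r(\Omega\smi Z,\F)$$
is bijective for $r<m$ and injective for $r=m$.
\end{theorem}
\begin{proof}
Let $\psi$ be strongly $k$-plurisubharmonic near $x\in\C^N$, with $\psi(x)=0$. The local theorem of Andreotti and Grauert \cite[Th\'eor\`emes 9 and 10]{AG} says that $\mathcal H^r_{\{\psi\le0\}}(\OO)_x=0$ for $r\le N-k$. For any coherent $\G$, the complex $\DD\G$ is locally represented by free $\OO_{\C^N}$-modules in degrees at least $-N$. Hence $\mathcal H^{-i}_{\{\psi\le0\}}(\DD\G)_x=0$ for $i\ge k$, and Lemma~\ref{sweep} gives
\begin{equation}\label{dual}
H^{-i}_Z(\Omega,\DD\G)=0\qquad(i\ge k).
\end{equation}

Write $\K^j=\K^j(\F)$. Dualizing the truncations of $\DD\F$, we obtain $\F$ as a finite iterated extension of the complexes $\DD\K^j[-j]$. So it suffices to show that $H^{-i}_Z(\Omega,\DD\K^j)=0$ whenever $i=j-r$ with $r\le m$.

For $i\ge k$ this is \eqref{dual}. If $i<k$, then $j<m+k$, and near $Z$ we have $\dim\Supp\K^j\le j-m\le i$. Thus $\DD\K^j$ has no cohomology in degrees below $-i$ near $Z$, and the group in question is $\Gamma_Z(\K^i(\K^j))$. The support of a nonzero element would have pure dimension $i$. This forces $i=j-m$ and makes the support a union of components of $S_j(\F)$ contained in $Z$, which is excluded.
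\end{proof}

The same argument on stalks shows the following. If $\psi$ is strongly $k$-plurisubharmonic, $\psi(x)=0$, and $\dim S_j(\F)<j-m$ for all $j<m+k$, then
\begin{equation}\label{stalk}
\mathcal H^r_{\{\psi\le0\}}(\F)_x=0\qquad(r\le m).
\end{equation}

\begin{corollary}\label{depth}
Let $C_+$ be a semi $q$-corona of index $k$, and let $\F$ be coherent on $B_+$ with depth at least $p$ along $Z$. Then $H^r(B_+,\F)\to H^r(C_+,\F)$ is bijective for $r\le p-k-1$ and injective for $r=p-k$.

If $B_+$ is normal of pure dimension at least $k+1$, then holomorphic functions, and sections of reflexive sheaves on $B_+$, extend uniquely from $C_+$ to $B_+$, whatever the depth.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{hole} and Theorem~\ref{main} with $m=p-k$. For the second assertion take $m=1$: a reflexive sheaf on a normal space of pure dimension $n$ satisfies $\dim S_j\le j-2$ for $j<n$.
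\end{proof}

\begin{corollary}
In Corollary~\ref{depth}, suppose that $h$ is pluriharmonic and $\{\f\le c\}$ is compact. Suppose that $\f$ is strongly $q$-plurisubharmonic outside a compact set $K\subset\{\e<\f<c,\ h\neq0\}$. Then $H^r(C_+,\F)$ is finite-dimensional for $q\le r\le p-q-1$, and it vanishes in this range if $K=\varnothing$.
\end{corollary}
\begin{proof}
The function $(c-\f)^{-1}-\log h$ exhausts $B_+$ and is strongly $q$-pluri\-sub\-har\-monic outside the compact set $K\cap B_+$. Apply the finiteness and vanishing theorems of \cite{AG} to $B_+$.
\end{proof}

\subsection{Necessity of the hypotheses}
\begin{theorem}\label{nec}
\emph{(a)} If $Z$ is a $1$-hole of $\Omega$ and $d=\inf_{x\in Z}\depth\F_x$ is finite, then $H^d_Z(\Omega,\F)\ne0$.

\emph{(b)} Let $X$ contain no compact analytic subset of positive dimension, let $\F$ be coherent on $X$, and let $m\ge0$. Then $H^r_Z(B_+,\F)=0$ for all $r\le m$ and all semi $q$-coronae of the first kind in open subsets of $X$ if and only if
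$$S_m(\F)=\varnothing\qquad\text{and}\qquad\dim S_j(\F)\le j-m\quad\text{for }m<j<m+q.$$
\end{theorem}
\begin{proof}
Let $Z$ be a $k$-hole. Suppose that $\K^l=0$ near $Z$ for $l<j$, and that $\K^j$ maps onto a coherent sheaf $\G$. Applying \eqref{dual} to the kernel of this map, and to the $\K^l$ with $l>j$, we get
\begin{equation}\label{inj}
H^{1-k}_Z(\DD\G)\hookrightarrow H^{1-k}_Z(\DD\K^j)\simeq H^{j-k+1}_Z(\F).
\end{equation}
For (a), take $k=1$, $j=d$, and $\G=\C_x$, where $x\in Z$ is a point of depth $d$.

In (b) the conditions are sufficient by Theorem~\ref{main}. Indeed, $h$ attains its maximum on any irreducible analytic subset of $B_+$ contained in $Z$. So $h$ is constant on this subset, which is therefore compact, and hence a point.

Conversely, $S_m(\F)=\varnothing$ follows from (a) applied to small balls, with $h=1$. Suppose that $j$ is the least integer in $(m,m+q)$ with $\dim S_j(\F)>j-m$, and put $k=j-m+1$, so that $2\le k\le q$. Let $A$ be a component of $S_j(\F)$ of dimension at least $k$. Near a general point of $A$, the sheaves $\K^l$ with $l<j$ vanish, $A$ is smooth, and $\K^j\otimes\OO_A$ is free and nonzero over $\OO_A$. So $\K^j$ maps onto $\OO_{A'}$ for a smooth $k$-dimensional germ $A'\subset A$.

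Embed $X$ locally, with coordinates $(z',z'')\in\C^k\times\C^{N-k}$ such that $A'=\{z''=0\}$. Rescale so that the chart contains $\{|z'|\le2,\ |z''|\le1\}$. On $\{|z'|^2>1/2\}$ take
$$\f=1+(|z'|^2-1)^2+|z''|^2,\qquad h=\re z_1',\qquad\e=17/16,\qquad c=10/9.$$
The form $\LL\f$ is positive on the span of $z'$ and the $z''$-directions, so these data define a semi $k$-corona of the first kind. The set $B_+\cap A'$ is connected and $C_+\cap A'$ is not. As $\DD\OO_{A'}\simeq\OO_{A'}[k]$, we get $H^{1-k}_Z(\DD\OO_{A'})=H^1_Z(\OO_{A'})\ne0$. By \eqref{inj}, $H^m_Z(\F)\neq0$.
\end{proof}

By (a), on a semi $1$-corona of the first kind with $B_+$ Stein, the map $\F(B_+)\to\F(C_+)$ is bijective \emph{if and only if} $\F$ has depth at least $2$ along $Z$. By (b), applied to $\OO_{\C^n}$, the range in Corollary~\ref{depth} is sharp for the first kind. For the second kind, each of the two possible causes really costs one degree.

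\begin{example}
(i) \emph{Levi flat wall.} Let $X=\C^n\times\PP^{q-1}$ with $n\ge2$, and let $\f=1+|z|^2$, $h=1-|z_1|^2$, $\e=5$, $c=10$. On $C_+$ we have $(z_2,\dots,z_n)\ne0$. The Bochner--Martinelli kernel in these variables, which is $1/z_2$ if $n=2$, defines a class in $H^{n-2}(C_+,\OO)$. Restriction to $z_1=0$ shows that it does not extend. Here $n-2=p-q-1$.

(ii) \emph{Genuine corona.} Let $X=\{z\in\C^2:|z|^2>2\}\times\PP^{q-1}$, and let $\f=|z|^2-2$, $h=\re z_1-1/2$, $\e=3$, $c=4$. The hypersurface $\{z_1z_2=1,\ |z_1|<1\}$ is closed in $X$ and meets the connected set $B_+$, but it misses $C_+$. Its ideal sheaf has depth $q+1$, and the section $1$ of this sheaf on $C_+$ does not extend.
\end{example}

\section{Extension of coherent sheaves, analytic sets and divisors.}
We begin with two examples, which show that the bounds in this section cannot be lowered. The first is essentially that of \cite[\S3]{ST1}.

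\begin{example}
Let $\f=1+|z|^2$, $\e=5$ and $c=10$. Take either $X=\C^2\times\PP^{q-1}$ with $h=\re z_1$, or $X=\C^3\times\PP^{q-1}$ with $h=1-|z_3|^2$. In both cases $\dim X=k+1$. The hypersurface $\{z_1z_2=1\}$ is smooth and connected in $B_+$. In $C_+$ it splits into the parts $|z_1|<1$ and $|z_1|>1$. So the first part $A$, which has dimension $k$, does not extend. Nor does $\OO(A)$ extend to a coherent sheaf: the bidual of an extension would be a line bundle, and the canonical section would extend by Corollary~\ref{depth}.
\end{example}

A coherent sheaf $\F$ is \emph{$k$-normal} if $\dim S_j(\F)\le j-2$ for all $j\le k+1$. This is the condition $\F^{[k]}=\F$ of \cite{SiT}: local sections extend uniquely across analytic sets of dimension at most $k$. It holds for sheaves of depth at least $k+2$, and for reflexive sheaves on normal spaces of pure dimension at least $k+2$. If $\F$ is $k$-normal, so is $\mathcal Hom(\G,\F)$. By Theorem~\ref{main} with $m=1$, morphisms between $k$-normal sheaves therefore extend uniquely across $(k+1)$-holes, and so do isomorphisms.

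By an \emph{object} we mean either a $k$-normal coherent sheaf or an analytic set of pure dimension at least $k+1$. We use the following theorems of Rothstein, for sets, and of Siu, for sheaves \cite{S1,S2}.

\smallskip
\emph{Let $D\subset\C^k$ be a domain, $D'\subset D$ a nonempty open set, and $\Delta'\Subset\Delta$ concentric polydiscs. Every object on
$$H=\bigl(D\times(\Delta\smi\overline{\Delta'})\bigr)\cup(D'\times\Delta)$$
extends to an object on $D\times\Delta$.}
\smallskip

\begin{lemma}\label{local}
Let $\psi$ be strongly $k$-plurisubharmonic near $x\in\Omega$, with $\psi(x)=0$. Given an object on $\{\psi>0\}$, there is an object on a neighbourhood $W$ of $x$ which coincides with it on $W\cap\{\psi>0\}$.
\end{lemma}
\begin{proof}
Embed $\Omega$ locally, with coordinates $(t',z)\in\C^{k-1}\times\C^N$ centred at $x$, where $N\ge1$ and $\LL\psi$ is positive in the $z$-directions. Let $\Lambda$ be the holomorphic quadratic polynomial for which $\psi-\re\Lambda$ equals its Levi form at $0$ up to third order. Re-embed $\Omega$ in the graph $t_1=\Lambda(t',z)$, put $t=(t_1,t')\in\C^k$, and extend $\psi$ as $\psi+\re(t_1-\Lambda)$. The extension, still called $\psi$, is strongly plurisubharmonic in $z$, and near $0$
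$$\psi\ge\re t_1+\alpha|z|^2-\beta|t'|^2\qquad(\alpha,\beta>0).$$
In particular, critical points of the original function need no separate treatment.

Choose small polydiscs with $\Delta'\Subset\{|z|<a\}\Subset\Delta$. Then choose $D=\{|t|<r\}$ so small that $\psi>0$ on $\overline D\times(\overline\Delta\smi\Delta')$, and put $D'=D\cap\{\re t_1>\beta|t'|^2\}$. Then $H$ lies in $\Omega'=(D\times\Delta)\cap\{\psi>0\}$. Regard the object as an object on $\Omega'$, and extend its restriction to $H$ over $D\times\Delta$.

The set $\Omega'\cap\{|z|\le a\}$ is a $(k+1)$-hole of $\Omega'$. This follows from Lemma~\ref{crit}, applied to $|z|^2$ and $\rho=(r^2-|t|^2)\psi$ with the subspace $dt=0$. The complement of this hole lies in $H$. So the extension coincides with the given object on all of $\Omega'$: for sheaves because isomorphisms extend, and for sets by Lemma~\ref{max} applied to irreducible components.

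Similarly, $D\times\{|z|\le a\}$ is a $(k+1)$-hole of $D\times\Delta$. Hence the ideal of $\Omega$ annihilates the extended sheaf, or vanishes on the extended set, since it does so outside this hole.
\end{proof}

\begin{theorem}\label{objects}
Let $Z$ be a $k$-hole of $\Omega$; for instance, let $\Omega=B_+$ and let $\Omega\smi Z=C_+$ be a semi $q$-corona of index $k$.
\begin{itemize}
\item[(a)] Every analytic subset of $\Omega\smi Z$ whose components have dimension at least $k+1$ extends uniquely to such a subset of $\Omega$.
\item[(b)] Every $k$-normal coherent sheaf on $\Omega\smi Z$ extends to a $k$-normal coherent sheaf on $\Omega$, uniquely up to a unique isomorphism.
\end{itemize}
\end{theorem}
\begin{proof}
In (a) we may assume pure dimension. Uniqueness, on $\Omega$ and on each $U_s$, follows from Lemma~\ref{max} and from the extension of isomorphisms. So the extensions to the various $U_s$ glue, and there is a largest $\tau\le\sigma$ such that the object extends to $U_\tau$.

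Suppose $\tau<\sigma$. By Lemma~\ref{local}, the object on $U_\tau$ extends near each point of $\{\psi_\tau=0\}$. At such a point, the germs of two local extensions of a set coincide, because each of their components meets $U_\tau$ by the maximum principle. The germs of two local extensions of a sheaf are related by a unique isomorphism extending the identity, by \eqref{stalk} with $m=1$. These germs of isomorphisms satisfy the cocycle condition, by uniqueness.

The local extensions thus glue along the closed set $T_\tau$. After shrinking a locally finite covering, they glue on an open neighbourhood of $T_\tau$. By \eqref{nbd}, this contradicts the choice of $\tau$.
\end{proof}

\begin{corollary}\label{div}
Let $C_+$ be a semi $q$-corona of index $k$, with $B_+$ smooth of pure dimension at least $k+2$. Then every divisor on $C_+$ extends uniquely to $B_+$, and $\operatorname{Pic}(B_+)\to\operatorname{Pic}(C_+)$ is bijective.
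\end{corollary}
\begin{proof}
Let $\sum n_iA_i$ be a divisor, with the $A_i$ distinct and irreducible. By uniqueness, the extension $\widetilde A_i$ of $A_i$ is a union of components of the extension of $\bigcup A_i$. By Lemma~\ref{max}, no two of the $\widetilde A_i$ share a component. So $\sum n_i\widetilde A_i$ is locally finite, and it is the unique extension.

A line bundle is $k$-normal. The bidual of its extension is reflexive of rank one, hence invertible. Injectivity on Picard groups is the uniqueness in Theorem~\ref{objects}.
\end{proof}

\section{Filling of semi $1$-coronae.}
Let $Y$ be a normal space of pure dimension $3$, and $\Sigma$ a connected open Riemann surface. Let $\pi:Y\to\Sigma$ be holomorphic and constant on no component of $Y$. Let $\f:Y\to(a,b)$ be smooth and strongly plurisubharmonic, with $a,b$ finite, and suppose that $(\pi,\f):Y\to\Sigma\times(a,b)$ is proper. We write $Y_t=\pi^{-1}(t)$ and $Y_U=\pi^{-1}(U)$.

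For $a\le c<b$ and $U\subset\Sigma$ open, a \emph{filling} of $\{\f>c\}$ over $U$ is a normal Stein space $\widehat Y$ of pure dimension $3$ with the following property.
\begin{itemize}
\item[(F)] $Y_U\cap\{\f>c\}$ is open in $\widehat Y$; $\pi$ extends to a holomorphic map $\widehat Y\to U$; $\f$, extended by the constant $c$, is continuous; and $(\pi,\f):\widehat Y\to U\times[c,b)$ is proper.
\end{itemize}
A filling for one value of $c$ is also a filling for every larger value. Fillings of a single $1$-corona, such as a normal fibre $Y_t$, are defined in the same way, omitting $\pi$. The empty space is allowed.

The theorem of Rossi \cite[Theorem 3]{R} and Andreotti--Siu \cite[Proposition 3.2]{AS} reads as follows: \emph{if a normal space of pure dimension at least $3$ carries a proper strongly plurisubharmonic function $\psi$ with values in an open interval, then $\{\psi>c\}$ has a filling for every $c$ in that interval.} It fails in dimension $2$ \cite{R}.

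\begin{theorem}\label{fill}
If uncountably many fibres $Y_t$ are normal and have a filling, then $Y$ has a filling over $\Sigma$, unique up to isomorphism.
\end{theorem}

\begin{corollary}\label{semifill}
Let $Y$ be a connected normal space of dimension $3$, and $\f:Y\to(a,b)$ a smooth strongly plurisubharmonic function. Let $f$ be holomorphic on $Y$, with $h=\re f>0$. Suppose that $\{a'\le\f\le b',\ h\ge\delta\}$ is compact whenever $a<a'<b'<b$ and $\delta>0$.

Then $Y$ is an open subset of a normal Stein space $\widehat Y$ of dimension $3$ to which $f$ extends, and in which $\{h\ge\delta\}\smi\{\f>c\}$ is compact for all $\delta>0$ and $c\in(a,b)$. Holomorphic functions, $1$-normal sheaves and analytic sets of pure dimension $2$ on $\{\f>c\}$ extend to $\widehat Y$.
\end{corollary}

\subsection{Two lemmas on fillings}
\begin{lemma}\label{patch}
Let $\widehat Y$ be a reduced space with property \emph{(F)}, and let $c<c'<b$. Suppose that, locally over $U$, the set $\{\f<c'\}\subset\widehat Y$ carries a smooth strongly plurisubharmonic function. Then:
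\begin{itemize}
\item[(i)] $\widehat Y$ is Stein;
\item[(ii)] over each $U'\Subset U$ there is a smooth strongly plurisubharmonic function $\widehat\f>c$ which equals $\f$ on $\{\f\ge c'\}$ and is less than $c'$ elsewhere.
\end{itemize}
Moreover, two fillings of $\{\f>c\}$ over $U$ are related by a unique isomorphism extending the identity. Consequently, fillings which exist locally over $U$ glue to a filling over $U$.
\end{lemma}
\begin{proof}
Let $v$ be strongly plurisubharmonic on $\{\f<c'\}$ over some open set, and fix $c''\in(c,c')$. Over a relatively compact subset, a regularized maximum of $\f$ and $c''+\eta v$, with $\eta>0$ small, gives a function as in (ii).

Combine these local functions by a partition of unity on $U$. The resulting function $u$ equals $\f$ on $\{\f\ge c'\}$, and $\LL u>0$ on $\{d\pi=0\}$ in local embeddings having $\pi$ as a coordinate. So $u+\kappa\circ\pi$ is strongly plurisubharmonic if $\kappa$ is an exhaustion of $U$ with sufficiently large Levi form. Add a convex nondecreasing function of $\f$ which vanishes for $\f\le c'$ and tends to $\infty$ at $b$. We obtain a strongly plurisubharmonic exhaustion, and (i) follows from Narasimhan's theorem. Now $v$ can be chosen globally, which gives (ii).

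Let $\widehat Y$ be a filling and $D=\{|t|<r\}\Subset U$ a coordinate disc. By Lemma~\ref{crit}, applied to $\widehat\f$ and $\rho=r^2-|t|^2$, the set $\{\f\le c'\}$ is a $2$-hole of $\widehat Y_D$. As in Corollary~\ref{depth}, it follows that $\OO(\widehat Y_D)=\OO(Y_D\cap\{\f>c'\})$. A Stein space is determined by its algebra of holomorphic functions. So two fillings are isomorphic over $D$, by a unique map which is the identity on $\{\f>c'\}$. Let $c'\downarrow c$ and glue over $U$. The last assertion follows from this uniqueness and (i).
\end{proof}

The next lemma is a form of the theorem of Epstein and Henkin \cite{EH} that embeddability is invariant under strict cobordism. We include a proof, since our surfaces may be singular.

\begin{lemma}\label{level}
Let $S$ be a normal surface and $\f:S\to(a,b)$ a proper strongly plurisubharmonic function. Let $M=\{\f=c\}$ be a regular level, possibly empty, contained in the smooth locus. Then $S$ has a filling if and only if the CR manifold $M$ is embeddable in some $\C^N$.
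\end{lemma}
\begin{proof}
Necessity is clear. If $M$ is embeddable, it bounds a normal Stein surface, by the theorem of Harvey and Lawson \cite{HL} and normalization. Gluing along an inner collar, we obtain a filling $\widehat S$ of $\{\f>c_0\}$ for some $c_0<c$.

The set $\{\f\le c_0\}$ is a $1$-hole of $S$, with $\psi_s=\f-c_0+s$, and $S$ has depth $2$. For $c'>c_0$, embed the Stein space $\widehat S\cap\{\f<c'\}$ as a closed subspace of some $\C^N$, and apply Theorem~\ref{main} to the coordinates. The inclusion of $\{\f>c_0\}$ then extends to a holomorphic map $g:S\to\widehat S$ which sends $\{\f<c'\}$ into $\{\f<c'\}$ for every $c'>c_0$. Hence $g(x)=g(y)$ with $x\ne y$ implies $\f(x),\f(y)\le c_0$. By Lemma~\ref{max} the fibres of $g$ are discrete, so $g$ is open.

Suppose that $g$ is not injective. Being open, it then has a coincidence set $\{g(x)=g(y)\}$ with a two-dimensional irreducible component $R$ not contained in the diagonal. On $R$ we have $\f(x),\f(y)\le c_0$, so the function $(\f(x)-a)(\f(y)-a)$ attains its maximum on $R$. But its Levi form is positive on $\ker\partial\f(x)$, so it is strongly $2$-plurisubharmonic. This contradicts the maximum principle. Thus $g$ is an open embedding, and $\widehat S$ is a filling of $S$.
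\end{proof}

\subsection{Holomorphic families of CR structures}
Let $M$ be a compact strictly pseudoconvex CR manifold of dimension $3$. A \emph{holomorphic family} $M_t$ consists of the CR structures $\{v+\mu_tv:v\in T^{0,1}M\}$, where $\mu_t:T^{0,1}M\to T^{1,0}M$ is smooth in all variables, holomorphic in $t$, and $\mu_0=0$. All the $M_t$ have the same contact distribution.

The idea of reducing embeddability to the finiteness of the rank of a compact operator comes from the work of Burns and Epstein \cite{BE,E} on deformations of embeddable structures. Here $M$ is not assumed to be embeddable.

\begin{proposition}\label{CRfam}
There is a disc $D$ about $0$ such that $M_t$ is embeddable either for at most countably many $t\in D$ or for all $t\in D$.

In the second case there are a disc $D'$ about $0$, and a subspace $V$ of finite codimension in the smooth CR functions on $M$, with the following property. Each $v\in V$ equals $u(0,\cdot)$ for some $u\in C^4(D'\times M)$ which is holomorphic in $t$ and CR on each $M_t$.
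\end{proposition}
\begin{proof}
Write $L=\overline\partial_b$, and write $\sim$ for equality modulo smoothing operators. Heisenberg operators of order $d$ map the Folland--Stein space $\mathcal S^{l+d}$ to $\mathcal S^l$. Being pseudodifferential of type $(\frac12,\frac12)$, they do not enlarge wave front sets. By \cite[Proposition 25.4, Corollaries 25.64 and 25.67]{BG} (see also \cite[\S4]{T}), there are Heisenberg operators $N$ and $\Pi$, of orders $-2$ and $0$, such that
$$NL^*L+\Pi\sim L^*LN+\Pi\sim I,\qquad\Pi\sim\Pi^*,\qquad L\Pi\sim0.$$
Put $G=NL^*$ and $\Pi'=I-LG$. Since $\Pi L^*\sim0$, we have
$$GL\sim I-\Pi,\qquad GLG\sim G,\qquad L^*\Pi'\sim0.$$
Fix $l$ with $\mathcal S^{l+1}\subset C^4$. Let $E$ be the space of functions of class $\mathcal S^{l+1}$, and $E'$ the space of $(0,1)$-forms of class $\mathcal S^l$. These spaces depend, up to a bundle isomorphism, only on the contact distribution.

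\smallskip
(1) \emph{For every Heisenberg operator $\Theta$, the operator $\Pi'\Theta\Pi:E\to E'$ is compact.}
The annihilator of the contact distribution consists of two half-line bundles $\Lambda^+$ and $\Lambda^-$. By the Poisson bracket criterion \cite[Chapter 27]{Ho}, $L$ is microlocally hypoelliptic outside one of them, say $\Lambda^+$, and $L^*$ is so outside $\Lambda^-$. Hence, for every distribution $w$, the wave front set of $\Pi'\Theta\Pi w$ lies in $\Lambda^+\cap\Lambda^-=\varnothing$. Compactness follows from the closed graph theorem.

\smallskip
(2) \emph{$M$ is embeddable if and only if $L(E)$ is closed in $E'$.}
By the theorems of Boutet de Monvel \cite{BdM} and Kohn \cite{K}, $M$ is embeddable if and only if $L$ has closed range as an unbounded operator on $L^2$. Suppose that it has, and let $f$ lie in the closure of $L(E)$. Then $f=Lu$ with $u=L^*w$ and $u,w\in L^2$. Since $\Pi u$ is smooth, so is $u-Gf$. Thus $u\in E$.

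Conversely, suppose that $L(E)$ is closed, and let $T:L(E)\to E$ be a bounded right inverse of $L$. The smoothing operator $R=L-LGL$ maps $L^2$ into $L(E)$, by approximation. If $u$ and $Lu$ are in $L^2$, then $u-GLu-TRu\in\ker L$. As $TR$ is compact on $L^2$, the range of $L$ in $L^2$ is closed.

The same criterion applies to $M_t$. Up to a bundle isomorphism its tangential operator is $L_t=L+B_t:E\to E'$, where $B_tu=\partial_bu\circ\mu_t$.

\smallskip
(3) \emph{Reduction to a compact operator.}
The operator $GL$ on $E$ is idempotent modulo compact operators, so its spectrum can accumulate only at $0$ and $1$. Take a small circle about $1$ which misses the spectrum. Let $\gamma(\zeta)$ be $1/\zeta$ inside the circle and $0$ outside it, and put $G'=\gamma(GL)G$. Then $G'-G$ is compact and $G'LG'=G'$. So $Q=G'L$ and $Q'=LG'$ are projections, and $L$ maps $\operatorname{im}Q$ isomorphically onto $\operatorname{im}Q'$. Modulo compact operators, $I-Q$ equals $\Pi$ and $I-Q'$ equals $\Pi'$.

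Choose $D$ so small that $\|G'B_t\|<1$ and $|\mu_t|<1$ on $D$, and put $\Phi_t=(I+G'B_t)^{-1}$. From $QG'=G'$ we get $(I-Q)\Phi_t=I-Q$. Hence $G'L_t\Phi_t=Q$, and so $Q'L_t\Phi_t=LQ$. Thus $L_t\Phi_t$ is block triangular. One diagonal block is the isomorphism $L:\operatorname{im}Q\to\operatorname{im}Q'$, and the other is
$$A_t=L_t\Phi_t|_{\ker Q}:\ker Q\longrightarrow\ker Q'.$$
Therefore $\ker L_t=\Phi_t(\ker A_t)$, and $L_t$ has closed range if and only if $A_t$ has.

Expand $\Phi_t$ in its Neumann series in $(I-Q')L_t\Phi_t(I-Q)$. Modulo compact operators, the terms are $\pm\Pi'L_t(GB_t)^j\Pi$, and these are compact by (1). So $A_t$ is a holomorphic family of compact operators. By (2), $M_t$ is embeddable if and only if $A_t$ has finite rank.

\smallskip
(4) \emph{Conclusion.}
For each $n$, the set $\{t\in D:\operatorname{rank}A_t\le n\}$ is analytic, being defined by the vanishing of minors. If uncountably many $M_t$ are embeddable, one of these sets is uncountable, and so it is all of $D$. This proves the first assertion.

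In this case let $n$ be the maximal rank of $A_t$. Choose a bounded map $\lambda:E'\to\C^n$ and a linear map $e:\C^n\to\ker Q$ such that $\det(\lambda A_te)$ is not identically zero. Let $\nu$ be its order at $0$, and $D'$ a disc in which it has no other zero. For $t\in D'\smi\{0\}$ we have $\ker A_t=\ker\lambda A_t$.

Smooth CR functions on $M$ lie in $\ker Q$. Let $V$ consist of those $v$ with $\lambda A_tv=O(t^{\nu+1})$; this imposes finitely many linear conditions. For $v\in V$, the function
$$u(t,\cdot)=\Phi_t\bigl(v-e(\lambda A_te)^{-1}\lambda A_tv\bigr)$$
is holomorphic from $D'$ to $E$, takes values in $\ker L_t$, and equals $v$ at $t=0$.
\end{proof}

To apply this, we must move a level of $\f$ through the fibres without changing its contact distribution. We do so by Gray's stability argument. Call a level $M=Y_{t_0}\cap\{\f=c\}$ \emph{regular} if, along $M$, the space $Y$ is smooth, $\pi$ is a submersion, and $d(\f|_{Y_{t_0}})\ne0$.

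\begin{lemma}\label{gray}
Let $M$ be a regular level, and $t$ a coordinate centred at $t_0$. For small $t$ there are embeddings $\iota_t:M\to Y_t$, smooth in all variables and holomorphic in $t$, such that $\iota_0$ is the inclusion and the induced CR structures form a holomorphic family.
\end{lemma}
\begin{proof}
Near $M$, let $\mathcal P$ be the bundle of lines in the holomorphic cotangent bundles of the fibres of $\pi$. Each $\mathcal P_t$ is a holomorphic contact threefold, with distribution $\xi=\ker\alpha$, where $\alpha$ is a locally defined tautological form. Lift $M$ to $\widetilde M\subset\mathcal P_0$ by $x\mapsto[\partial(\f|_{Y_0})(x)]$.

The lift is totally real. Indeed, a complex line tangent to it would project onto the complex tangent line of $M$, and the Levi form would vanish there. So $\widetilde M$ has a Stein neighbourhood in $\mathcal P$, on which $\partial/\partial t$ lifts to a holomorphic vector field $\zeta_0$.

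Since $d\alpha$ is nondegenerate on $\xi$, there is a unique holomorphic section $\zeta_1$ of $\xi$ such that the Lie derivative of $\alpha$ along $\zeta_0+\zeta_1$ vanishes on $\xi$. It does not depend on the local choice of $\alpha$. The flow of $\zeta_0+\zeta_1$ in complex time $t$ maps a neighbourhood of $\widetilde M$ in $\mathcal P_0$ into $\mathcal P_t$ and preserves $\xi$. Let $\iota_t$ be the lift, followed by this flow and by the projection to $Y_t$.

The pull-back of $\alpha$ to $M$ under the lift is a nonzero multiple of a contact form $\theta$ of $M$, and this remains true after applying the flow. Thus, at each point, some $(1,0)$-covector of $Y_t$ pulls back under $\iota_t$ to a nonzero multiple of $\theta$. So the induced $(0,1)$-vectors lie in $\ker\theta$. They form the common kernel of $d(z_1\circ\iota_t)$ and $d(z_2\circ\iota_t)$, where $(t,z_1,z_2)$ are local coordinates on $Y$. This kernel depends holomorphically on $t$.
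\end{proof}

\subsection{Proof of the filling theorem}
\begin{proof}[Proof of Theorem~\ref{fill}]
Consider the analytic set of points at which $Y$ is singular or $\pi$ is critical. Let $\Sigma_0$ consist of the values of $\pi$ on those components of this set on which $\pi$ is constant, together with its values on the discrete set $S_2(\OO_Y)$. The remaining components are curves in $\operatorname{Sing}Y$. So $\Sigma_0$ is countable. For $t\notin\Sigma_0$, the fibre $Y_t$ has depth $2$ and isolated singularities; hence it is normal, and almost all its levels are regular.

By Lemma~\ref{patch}, it suffices to construct a filling of $\{\f>c\}$ near each point of $\Sigma$, for every $c>a$. The fillings for different $c$ are then canonically isomorphic, and together they give a filling of $Y$. In doing so we may replace $(a,b)$ by a relatively compact subinterval containing $c$, and afterwards glue back the outer part of $Y$. We may therefore assume that $\Sigma_0$ is closed and discrete.

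\smallskip
\emph{Step 1. Every fibre over $\Sigma\smi\Sigma_0$ has a filling.}
Take a regular level $M$ over $t_0\notin\Sigma_0$, and apply Lemma~\ref{gray}. For small $t$, the hypersurface $\iota_t(M)$ is a regular level of a strongly plurisubharmonic function on $Y_t$ which equals $\f$ outside a compact set. By Lemma~\ref{level}, $M_t$ is embeddable if and only if $Y_t$ has a filling.

By Proposition~\ref{CRfam}, in some disc about $t_0$ either all fibres or at most countably many have a filling. The points of the first type form an open and closed subset of the connected set $\Sigma\smi\Sigma_0$. This subset is nonempty by hypothesis.

\smallskip
\emph{Step 2. Filling near $t_0\notin\Sigma_0$.}
Let $t_0=0$, let $\widehat S$ be a filling of $Y_0$, and let $M$ be a regular level $c_3<c$. Take $V$ and $D'$ from Proposition~\ref{CRfam}. The function $u$ attached to $v\in V$ is a CR function on the real hypersurface $\bigcup_{t\in D'}\iota_t(M)$ of $Y$. The Levi form of this hypersurface is positive along the fibres. By Lewy's extension theorem, $u$ extends holomorphically to a one-sided neighbourhood which is independent of $v$ and contains an inner collar of $M$ in $Y_0$.

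Hence there is a collar $J=Y_0\cap\{c_1\le\f\le c_2\}$ of regular levels, with $c_1<c_2<c_3$, which has the following property. The algebra $\mathcal A$ of those $w\in\OO(\widehat S)$ whose germ along $J$ extends to a neighbourhood of $J$ in $Y$ has finite codimension. The kernel $\mathcal I$ of $\mathcal A\to\operatorname{End}(\OO(\widehat S)/\mathcal A)$ is then an ideal of $\OO(\widehat S)$, of finite codimension and contained in $\mathcal A$.

We now construct an analytic polyhedron, as in \cite{R,AS}. Let $w_1,\dots,w_n\in\OO(\widehat S)$ embed a neighbourhood of $J$. Choose nonzero polynomials $p_i$ with $p_i(w_i)\in\mathcal I$. These functions have finitely many common zeros in $J$; shrink $[c_1,c_2]$ so that they have none. Then the functions $p_i(w_i)$ and $w_jp_i(w_i)$ embed a neighbourhood of $J$ in $Y_0$.

The set $\{\f\le c_1\}$ is holomorphically convex in $\widehat S$. So there are finitely many $w\in\OO(\widehat S)$, of modulus less than $1$ on this set, such that at each point of the level $c_2$ one of them has modulus greater than $1$. Take the functions $w^\nu p_i(w_i)$ with $\nu$ large, together with small multiples of the embedding functions, and extend them all to $Y$ near $J$. We obtain a map $g$ to some $\C^N$ and a small disc $D=\{|t|<r\}$ with these properties:
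\begin{itemize}
\item $(\pi,g)$ embeds a neighbourhood of $Y_{\overline D}\cap\{c_1\le\f\le c_2\}$;
\item over $\overline D$, the function $\omega=|\pi|^2+|g|^2$ is less than $1$ on the level $c_1$, and greater than $4$ on $\{c_2'\le\f\le c_2\}$ for some $c_2'\in(c_1,c_2)$.
\end{itemize}

The set $Y'=Y_D\cap\{c_1<\f<c_2,\ 1<\omega<4\}$ is thus a closed three-dimensional submanifold of
$$\{(t,w)\in\C\times\C^N:1<|t|^2+|w|^2<4,\ |t|<r\},$$
which is a semi $1$-corona of index $2$. By Theorem~\ref{objects}, $Y'$ extends to an analytic subset $A$ of $\{|t|^2+|w|^2<4,\ |t|<r\}$. Glue $A$ along $Y'$ to
$$Y_D\cap\bigl(\{c_1<\f<c_2,\ \omega>1\}\cup\{\f\ge c_2\}\bigr).$$
The resulting space has property (F) for $\{\f>c_2'\}$, and $\omega$ is strongly plurisubharmonic on its part $\{\f<c_2\}$. By Lemma~\ref{patch} it is Stein. Its normalization is a filling of $\{\f>c\}$ over $D$.

\smallskip
\emph{Step 3. Filling near $t_0\in\Sigma_0$.}
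Take a relatively compact coordinate disc $\{|t|<3\}$ whose closure meets $\Sigma_0$ only at $t_0=0$, and numbers $a<c_0<c_1<c_2<c_3<c$. By Step 2 and Lemma~\ref{patch}, the set $\{\f>c_0\}$ has a filling over $\Sigma\smi\Sigma_0$. Over the annulus $\{1/2<|t|<3\}$, this filling carries a function $\widehat\f$ as in Lemma~\ref{patch}(ii), with $c'=c_1$.

Glue this part of the filling to $Y\cap\{|t|<3,\ \f>c_1\}$, on which we put $\widehat\f=\f$. On the resulting normal space, set
$$\psi=\widehat\f+C\chi(|t|^2),\qquad\text{where }C\chi(4)>b-a.$$
The function $\psi$ is strongly plurisubharmonic, and it maps $\{c_1<\psi<c_3\}$ properly to $(c_1,c_3)$. Over $\{|t|<1\}$ this set is $\{c_1<\f<c_3\}$, and there $\psi=\f$.

By the theorem of Rossi and Andreotti--Siu, $\{c_2<\psi<c_3\}$ has a filling. The function $t$ extends to it by Hartogs' theorem. Take the part $\{|t|<1\}$ of this filling and glue it to $Y\cap\{|t|<1,\ \f>c_2\}$. By Lemma~\ref{patch}, the result is a filling of $\{\f>c\}$ over the unit disc.
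\end{proof}

\begin{proof}[Proof of Corollary~\ref{semifill}]
If $f$ is constant, $Y$ is a full $1$-corona, and the filling is given by \cite{R,AS}. Otherwise take $\Sigma=\{\re t>0\}$ and $\pi=f$. Fix $c\in(a,b)$ and $\delta>0$. Since $\{\f=c,\ h\ge\delta\}$ is compact, $Y_t$ misses the level $c$ when $\re t\ge\delta$ and $|t|$ is large. By Lemma~\ref{level}, all these fibres have a filling, except those over the countable set $\Sigma_0$. Theorem~\ref{fill} gives $\widehat Y$.

For the same values of $t$, the set $\widehat Y_t\cap\{\f\le c\}$ is compact and open in $\widehat Y_t$. It is therefore empty, because $\widehat Y$ is Stein and the fibres have positive dimension. So $\{\f\le c,\ h\ge\delta\}$ is compact in $\widehat Y$.

By this compactness, the construction in Lemma~\ref{patch}(ii) can be carried out on each set $\{h>\delta/2\}$. It exhibits $\{\f>c,\ h>\delta\}$ as a semi $1$-corona of the first kind. Corollary~\ref{depth} and Theorem~\ref{objects} apply with $k=1$, and by uniqueness the extensions glue as $\delta\to0$.
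\end{proof}

\end{document}
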